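\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Zd}{\Z \big[ \tfrac{1}{d} \big]}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\rk}{{\mathrm{rk}}}
\newcommand{\OP}[2]{{\mathcal{O}}_{#1}^{#2}}

\title[Linearization and $L^p$ Cuntz algebras]{Linearization of
 invertible matrices and the K-theory of $L^p$~Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Phillips' theorem that,
for $p \in [1, \infty)$ and $d \geq 2,$
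the $L^p$~Cuntz algebra $\OP{d}{p}$ has trivial $K_1$-group,
and has $K_0$-group cyclic of order $d - 1,$
generated by the class of the identity.
We linearize invertible rectangular matrices,
split them with a spectral idempotent,
and compute the rank of this idempotent.
No crossed products, Toeplitz extensions,
or estimates of $L^p$~norms are needed.
The proof applies to every Banach algebra completion
of the Leavitt algebra~$L_d$ which carries the gauge action.
\end{abstract}

\maketitle

This paper gives a direct computation of the K-theory of the
algebras $\OP{d}{p}$ introduced by Phillips in~\cite{Ph1}.
The result, which is Theorem~7.19 of~\cite{Ph2},
is that for all $p \in [1, \infty)$ and $d \in \{ 2, 3, \ldots \}$
one has
\[
K_0 \big( \OP{d}{p} \big) \cong \Z / (d - 1) \Z
\qquad {\mbox{and}} \qquad
K_1 \big( \OP{d}{p} \big) = 0,
\]
with $[1]$ corresponding to $1 + (d - 1) \Z.$
We use only two properties of $\OP{d}{p}$:
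it contains the Leavitt algebra $L_d$ as a dense subalgebra,
and it has a gauge action of the circle.
From K-theory we use the definitions,
continuity under increasing unions,
and Bott periodicity.

The case $p = 2$ is classical; see \cite{Cu2} and~\cite{PV}.
Cuntz's argument depends on a homotopy of endomorphisms
which comes from a path of unitary matrices.
As explained in Section~7 of~\cite{Ph2},
the corresponding path of isometries does not exist for $p \neq 2.$
Phillips therefore develops a theory of $L^p$~operator crossed products.
He obtains a Pimsner-Voiculescu sequence for them
by comparison with the smooth crossed products of~\cite{PS},
and he uses the rigidity of spatial representations
to identify the stabilization of $\OP{d}{p}$ with a crossed product.
We know of no other proof for $p \neq 2.$
We neither use nor reprove these intermediate results.
Our homotopies are paths of invertible matrices
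rather than of homomorphisms,
so there are no norms to control.

The idea is as follows.
Up to stabilization and homotopy,
an invertible square matrix is a quotient $w' w^{-1}$
of two invertible rectangular matrices of the same size,
each of which has degree one on the range of some gauge invariant
idempotent and degree zero on its complement.
The rank of such an idempotent is determined by the size of the matrix.
So the two idempotents can be made equal,
and then $w' w^{-1}$ is gauge invariant.
It follows that all the K-theory comes from the fixed point algebra,
which is the closure of an increasing union of matrix algebras.
The formula for the rank also gives the order of~$[1].$

The linearization method is not new.
Section~\ref{Sec_Lin} adapts Higman's trick~\cite{Hg}
and the spectral splitting in Atiyah and Bott's
proof of the periodicity theorem~\cite{AB}.
The closest earlier work is Section~1 of~\cite{PV},
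where Pimsner and Voiculescu use this method to find generators
for $K_1$ of a C*~crossed product by~$\Z,$
as a step in their analysis of the Toeplitz extension.
Related results in the algebraic K-theory of $\Z$-graded rings
are in \cite{ABr} and~\cite{Ht}.
What we add is the use of rectangular matrices
together with the rank formula of Lemma~\ref{L_Rank},
which makes the extension and the exact sequence unnecessary.

Section~\ref{Sec_Gauge} describes the algebras to which the proof applies
and their fixed point algebras.
Section~\ref{Sec_Lin} contains the linearization,
and Section~\ref{Sec_K} the computation of the K-groups.
We end with a question in Section~\ref{Sec_Q}.

\section{Gauge completions of Leavitt algebras}\label{Sec_Gauge}

In this section we check that $\OP{d}{p}$ has a gauge action,
list the facts from K-theory which we need,
and identify the fixed point algebra.
The material is standard; for $p = 2,$ see Section~1 of~\cite{Cu1}.

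Fix $d \in \{ 2, 3, \ldots \}.$
The Leavitt algebra $L_d$ is the universal unital complex algebra
on generators $s_0, \ldots, s_{d - 1}, t_0, \ldots, t_{d - 1}$
with relations
\[
t_j s_j = 1,
\qquad
t_j s_k = 0 \quad (j \neq k),
\qquad {\mbox{and}} \qquad
\sum_{j = 0}^{d - 1} s_j t_j = 1.
\]
For a word $\alpha = (\alpha_1, \ldots, \alpha_k)$
in $\{ 0, \ldots, d - 1 \},$ of length $| \alpha | = k \geq 0,$
put $s_{\alpha} = s_{\alpha_1} \cdots s_{\alpha_k}$
and $t_{\alpha} = t_{\alpha_k} \cdots t_{\alpha_1}.$
The products $s_{\alpha} t_{\beta}$ span~$L_d,$
and for every~$k$ the relations give
\begin{equation}\label{Eq_Words}
t_{\alpha} s_{\beta} = \delta_{\alpha, \beta} \cdot 1
\quad (| \alpha | = | \beta | = k)
\qquad {\mbox{and}} \qquad
\sum_{| \alpha | = k} s_{\alpha} t_{\alpha} = 1.
\end{equation}

\begin{dfn}\label{D_Gauge}
A {\emph{gauge completion}} of $L_d$ is a unital Banach algebra~$A$
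which contains $L_d$ as a dense unital subalgebra,
and which has an action $\gamma$ of the circle~$S^1$
by continuous automorphisms such that
$z \mapsto \gamma_z (a)$ is continuous for all $a \in A$ and
\[
\gamma_z (s_j) = z s_j
\qquad {\mbox{and}} \qquad
\gamma_z (t_j) = z^{-1} t_j
\]
for all $z \in S^1$ and all~$j.$
\end{dfn}

\begin{exa}\label{E_Odp}
Let $p \in [1, \infty).$
By definition (Definition~8.8 of~\cite{Ph1}),
$\OP{d}{p}$ is the completion of $L_d$ in the norm given by
any spatial representation on a $\sigma$-finite $L^p$~space,
all such representations giving the same norm.
We choose the following one, on $l^p (\Z \times \Z)$
with its standard basis $(\xi_{m, n})_{m, n \in \Z}$:
\[
s_j \xi_{m, n} = \xi_{d m + j, \, n + 1}
\qquad {\mbox{and}} \qquad
t_j \xi_{d m + k, \, n + 1} = \delta_{j, k} \, \xi_{m, n}
\qquad (0 \leq j, k \leq d - 1).
\]
It is spatial,
since $s_j$ is induced by a measure preserving bijection
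of $\Z \times \Z$ onto a subset
and $t_j$ by the inverse bijection.
For $z \in S^1,$
define an invertible isometry $u_z$ by $u_z \xi_{m, n} = z^n \xi_{m, n}.$
Then $u_z s_j u_z^{-1} = z s_j$ and $u_z t_j u_z^{-1} = z^{-1} t_j.$
So $\gamma_z (a) = u_z a u_z^{-1}$
defines an isometric action on $\OP{d}{p}.$
The map $z \mapsto \gamma_z (a)$ is continuous for $a \in L_d,$
hence for all $a \in \OP{d}{p}.$
Thus $\OP{d}{p}$ is a gauge completion of~$L_d.$
\end{exa}

We write $1_k$ and $0_k$ for the $k \times k$ identity and zero matrices,
and $\oplus$ for the block diagonal sum.

\begin{rmk}\label{R_Facts}
Let $R$ be a unital Banach algebra.
Idempotent matrices $e$ and $f$ over~$R$ are {\emph{equivalent}}
if $e = u v$ and $f = v u$ for some matrices $u$ and~$v$ over~$R.$
The group $K_0 (R)$ is the Grothendieck group of the equivalence classes,
and $K_1 (R) = \varinjlim \pi_0 (\GL_n (R)).$
We use the following textbook facts,
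for which see Sections 4, 5, 8, and~9 of~\cite{Bl}.
\begin{enumerate}
\item\label{F_Sim}
If $e$ and $f$ are idempotents in $M_n (R)$ with $[e] = [f]$ in $K_0 (R),$
then for all large~$k$
there are $l$ and an element $g$ of the identity component
of $\GL_{n + k + l} (R)$ such that
$g (e \oplus 1_k \oplus 0_l) g^{-1} = f \oplus 1_k \oplus 0_l.$
\item\label{F_Lim}
If $R$ is the closure of an increasing union
of finite dimensional unital subalgebras~$R_k,$
then $K_* (R) = \varinjlim K_* (R_k).$
\item\label{F_Bott}
(Bott periodicity.)
For $i = 0, 1$ there is an isomorphism
\[
K_i (C (S^1, R)) \cong K_i (R) \oplus K_{1 - i} (R),
\]
natural in~$R,$
in which the first summand comes from the constant functions.
\end{enumerate}
\end{rmk}

\begin{lem}\label{L_Core}
Let $A$ be a gauge completion of~$L_d,$
and let $F$ be the fixed point algebra of~$\gamma.$
Then $K_1 (F) = 0,$
and there is an isomorphism $K_0 (F) \to \Zd$
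which sends $[s_0^k t_0^k]$ to $d^{-k}$ for all $k \geq 0.$
\end{lem}

\begin{proof}
By~(\ref{Eq_Words}),
the elements $s_{\alpha} t_{\beta}$ with $| \alpha | = | \beta | = k$
are matrix units for a unital subalgebra $F_k \subset F$
isomorphic to~$M_{d^k}.$
Since $s_{\alpha} t_{\beta} = \sum_j s_{\alpha} s_j t_j t_{\beta},$
we have $F_k \subset F_{k + 1}.$
Averaging $\gamma$ over $S^1$ gives a projection from $A$ onto~$F,$
bounded by the Uniform Boundedness Principle,
which kills $s_{\alpha} t_{\beta}$ when $| \alpha | \neq | \beta |.$
Therefore $\bigcup_k F_k$ is dense in~$F.$
Now $K_1 (F_k) = 0,$
and the normalized traces give compatible isomorphisms
$K_0 (F_k) \to d^{-k} \Z.$
Apply Remark \ref{R_Facts}(\ref{F_Lim}).
\end{proof}

To treat $K_0$ and $K_1$ at the same time, we work with loops.

\begin{ntn}\label{N_B}
In Sections \ref{Sec_Lin} and~\ref{Sec_K},
$A$ is a gauge completion of $L_d$ and $F$ is its fixed point algebra.
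Set
\[
B = C (S^1, A)
\qquad {\mbox{and}} \qquad
B_0 = C (S^1, F),
\]
and regard $A$ as the algebra of constant functions in~$B.$
Let $\gamma$ act on the values of functions in~$B,$
and entrywise on matrices over~$B.$
The fixed point algebra of $B$ is then~$B_0.$
By Lemma~\ref{L_Core} and Remark \ref{R_Facts}(\ref{F_Bott}),
we have $K_0 (B_0) \cong K_0 (F) \cong \Zd.$
For an idempotent matrix $e$ over~$B_0,$
its {\emph{rank}} $\rk (e) \in \Zd$ is the image of $[e]$
under this isomorphism.
We abbreviate $s_0$ to~$s$ and $t_0$ to~$t,$
so that $t s = 1,$ $\rk (1) = 1,$ and $\rk (s t) = 1 / d.$
\end{ntn}

\section{Linearization of invertible rectangular matrices}\label{Sec_Lin}

We now put invertible matrices over $B$ into a normal form.

An $m \times n$ matrix $y$ over~$B$ is {\emph{invertible}}
if there is an $n \times m$ matrix $y^{-1}$
with $y y^{-1} = 1_m$ and $y^{-1} y = 1_n.$
Two such matrices are {\emph{homotopic}}
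if they are joined by a path of invertible matrices.
If $y$ is invertible,
then $x \mapsto y^{-1} x$ identifies the $m \times n$ matrices
with $M_n (B)$ and the invertible ones with $\GL_n (B).$
So inversion is continuous,
and every matrix close enough to~$y$ is invertible and homotopic to~$y.$

\begin{dfn}\label{D_Split}
A matrix $a$ over $B$ has {\emph{degree}} $k \in \Z$
if $\gamma_z (a) = z^k a$ for all $z \in S^1.$
A matrix is {\emph{polynomial}}
if it is a finite sum of matrices of nonnegative degrees.
An invertible $m \times n$ matrix $w$ is {\emph{split}},
with idempotent~$q,$
if $q \in M_n (B_0)$ is an idempotent such that
$w (1 - q)$ has degree~$0$ and $w q$ has degree~$1.$
Equivalently, for all $z \in S^1,$
\begin{equation}\label{Eq_Split}
\gamma_z (w) = w (1 - q + z q).
\end{equation}
\end{dfn}

\begin{exa}\label{E_Row}
The row $r = (s_0, \ldots, s_{d - 1})$ is invertible,
its inverse being the column with entries $t_0, \ldots, t_{d - 1}.$
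It is split, with idempotent~$1_d.$
The matrix $1_l$ is split, with idempotent~$0_l.$
A block diagonal sum of split matrices is split,
with the block diagonal sum of their idempotents.
\end{exa}

\begin{lem}\label{L_Approx}
Let $x$ be an invertible $m \times n$ matrix over~$B.$
Then there are $N \geq 0$ and invertible polynomial matrices
$y,$ of size $m \times n d^N,$ and $v,$ of size $n \times n d^N,$
such that $x$ is homotopic to $y v^{-1}.$
\end{lem}

\begin{proof}
The products $f \cdot s_{\alpha} t_{\beta},$ for $f \in C (S^1),$
span a dense subspace of~$B.$
So we may assume that $x$ is a finite sum of matrices
of degrees at least~$-N,$ for some $N \geq 0.$
Let $v$ be the block diagonal sum of $n$ copies
of the row $(s_{\alpha})_{| \alpha | = N}.$
It has degree~$N,$ and is invertible by~(\ref{Eq_Words}).
Take $y = x v.$
\end{proof}

\begin{prp}\label{P_Lin}
Let $y$ be an invertible polynomial matrix over~$B.$
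Then for all large~$k,$
the matrix $y \oplus 1_k$ is homotopic to a split matrix.
\end{prp}

\begin{proof}
By Example~\ref{E_Row}, it is enough to find one such~$k.$

We first lower the degree.
Let $y$ have size $m \times n,$
and write $y = y_0 + y_1 + \cdots + y_N$ with $y_j$ of degree~$j.$
Suppose $N \geq 2.$
Since $t s = 1,$
\[
\begin{pmatrix} 1_m & - y_N t \\ 0 & 1_n \end{pmatrix}
\begin{pmatrix} y & 0 \\ 0 & 1_n \end{pmatrix}
\begin{pmatrix} 1_n & 0 \\ s 1_n & 1_n \end{pmatrix}
=
\begin{pmatrix} y - y_N & - y_N t \\ s 1_n & 1_n \end{pmatrix}.
\]
The outer factors on the left are homotopic to the identity,
by scaling their off diagonal blocks.
The matrix on the right involves only the degrees $0, 1, \ldots, N - 1.$
By induction, and changing $m$ and~$n,$
we may therefore assume that $y = a + b$
with $a$ of degree~$0$ and $b$ of degree~$1.$

Set $c = y^{-1} b \in M_n (B),$ so that $a = y (1 - c)$ and $b = y c.$
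For $z \in S^1$ we have
\[
\gamma_z (y) = a + z b = y (1 - c + z c),
\]
so $1 - c + z c$ is invertible.
If $| \lambda | = | 1 - \lambda |,$
then $1 - \lambda + z \lambda = 0$ for some $z \in S^1.$
The spectrum of $c$ is therefore contained in the union
of the two open half planes
\[
H_+ = \big\{ \lambda \in \C \colon | \lambda | > | 1 - \lambda | \big\}
    = \big\{ \lambda \in \C \colon
             {\mathrm{Re}} (\lambda) > \tfrac{1}{2} \big\}
\qquad {\mbox{and}} \qquad
H_- = 1 - H_+.
\]
Let $\chi$ be equal to $1$ on $H_+$ and to $0$ on~$H_-,$
and use holomorphic functional calculus
to define an idempotent $q = \chi (c).$

We claim that $q \in M_n (B_0).$
For $z \in S^1,$ we have
$\gamma_z (c) = \gamma_z (y)^{-1} z b = \varphi_z (c),$
where $\varphi_z$ is the holomorphic function on $H_+ \cup H_-$ given by
\[
\varphi_z (\lambda) = \frac{z \lambda}{1 - \lambda + z \lambda}.
\]
Since $1 - \varphi_z (\lambda) = (1 - \lambda) / (1 - \lambda + z \lambda)$
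and $| z | = 1,$
this function maps $H_+$ into $H_+$ and $H_-$ into~$H_-.$
So $\gamma_z (q) = \chi (\varphi_z (c)) = \chi (c) = q,$
as claimed.

Now set
\[
h = (1 - c) (1 - q) + c q
\qquad {\mbox{and}} \qquad
w = y h = a (1 - q) + b q.
\]
The element $h$ is obtained by applying to $c$ the function
which is $1 - \lambda$ on $H_-$ and $\lambda$ on~$H_+.$
So its spectrum is contained in~$H_+,$
and the line segment from $1$ to $h$ consists of invertible elements.
Thus $w$ is invertible and homotopic to~$y.$
By the claim,
$w (1 - q) = a (1 - q)$ has degree~$0$ and $w q = b q$ has degree~$1.$
So $w$ is split.
\end{proof}

\section{The K-theory of $\OP{d}{p}$}\label{Sec_K}

The computation rests on the following formula.
Because $d \neq 1,$
it shows that the size of a split matrix
determines the K-theory class of its idempotent.

\begin{lem}\label{L_Rank}
Let $w$ be a split $m \times n$ matrix over~$B,$ with idempotent~$q.$
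Then
\[
n - m = \left( 1 - \frac{1}{d} \right) \rk (q).
\]
\end{lem}

\begin{proof}
The map $b \mapsto s b t$ is a (nonunital) endomorphism of~$B_0.$
It induces an additive map from $\Zd$ to itself
which sends $1$ to $\rk (s t) = 1 / d,$
and which is therefore multiplication by $1 / d.$
In particular, $\rk (s q t) = \rk (q) / d.$

Inverting~(\ref{Eq_Split}) gives
$\gamma_z (w^{-1}) = (1 - q + z^{-1} q) w^{-1}.$
So $(1 - q) w^{-1}$ has degree~$0$ and $q w^{-1}$ has degree~$-1.$
Set $e = w q w^{-1},$ an idempotent in $M_m (B_0).$
The factors in the products
\[
1_m - e = \big( w (1 - q) \big) \big( (1 - q) w^{-1} \big)
\qquad {\mbox{and}} \qquad
e = (w q t) (s q w^{-1})
\]
all have degree~$0.$
Multiplying them in the opposite order gives $1_n - q$ and $s q t.$
Therefore
\[
m = \rk (1_m - e) + \rk (e)
  = \rk (1_n - q) + \rk (s q t)
  = n - \rk (q) + \frac{\rk (q)}{d}.
\qedhere
\]
\end{proof}

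\begin{prp}\label{P_Onto}
The inclusion of $F$ in $A$ induces surjections
$K_0 (F) \to K_0 (A)$ and $K_1 (F) \to K_1 (A).$
\end{prp}

\begin{proof}
By Remark \ref{R_Facts}(\ref{F_Bott}),
it suffices to show that $K_1 (B_0) \to K_1 (B)$ is surjective.
By Lemma~\ref{L_Approx},
every element of $K_1 (B)$ has the form $[w' w^{-1}]$
for invertible polynomial matrices $w$ and $w'$ of the same size.
This class is unchanged by homotopies of $w$ and~$w'.$
It is also unchanged if we replace $w$ and $w'$
with $w \oplus v$ and $w' \oplus v,$
for any invertible rectangular matrix~$v.$
By Proposition~\ref{P_Lin},
we may thus assume that $w$ and $w'$ are split,
with idempotents $q$ and~$q'.$

Lemma~\ref{L_Rank} gives $\rk (q) = \rk (q'),$
that is, $[q] = [q']$ in $K_0 (B_0).$
Let $v$ be the block diagonal sum of
$k$ copies of the row~$r$ of Example~\ref{E_Row} and the matrix~$1_l.$
Passing to $w \oplus v$ and $w' \oplus v$ replaces $q$ and $q'$ with
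$q \oplus 1_{k d} \oplus 0_l$ and $q' \oplus 1_{k d} \oplus 0_l.$
So, by Remark \ref{R_Facts}(\ref{F_Sim}),
we may assume that $q' g = g q$
for an invertible matrix $g$ over~$B_0$
which is homotopic to the identity.
Then $[w' w^{-1}] = [w' g w^{-1}].$
By~(\ref{Eq_Split}), for all $z \in S^1$ we have
\[
\gamma_z (w' g w^{-1})
 = w' (1 - q' + z q') \, g \, (1 - q + z q)^{-1} w^{-1}
 = w' g w^{-1}.
\]
Thus $w' g w^{-1}$ and its inverse are matrices over~$B_0.$
\end{proof}

\begin{thm}\label{T_Main}
Let $d \in \{ 2, 3, \ldots \},$
and let $A$ be a gauge completion of~$L_d.$
Then $K_1 (A) = 0,$
and $K_0 (A)$ is cyclic of order $d - 1,$ with generator~$[1].$
\end{thm}

\begin{proof}
By Proposition~\ref{P_Onto} and Lemma~\ref{L_Core},
we have $K_1 (A) = 0,$
and $K_0 (A)$ is generated by the classes
$[s^k t^k] = [t^k s^k] = [1].$
Also
\[
[1] = \sum_{j = 0}^{d - 1} [s_j t_j] = d [1],
\]
so the order of $[1]$ divides $d - 1.$

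Conversely, suppose that $k > 0$ and $k [1] = 0.$
Then $1_m$ is equivalent to $1_{m + k}$ for some $m \geq 1,$
so there is an invertible $m \times (m + k)$ matrix over~$A,$
and hence over~$B.$
Lemma~\ref{L_Approx} and Proposition~\ref{P_Lin}
produce a split matrix of size
$(m + l) \times \big( (m + k) d^N + l \big)$ for some $N$ and~$l.$
By Lemma~\ref{L_Rank},
\[
(m + k) d^N - m \in (d - 1) \Zd.
\]
Since $d \equiv 1 \pmod{d - 1},$
reduction modulo $d - 1$ extends to a ring homomorphism
$\Zd \to \Z / (d - 1) \Z.$
Applying it gives $k \equiv 0 \pmod{d - 1}.$
\end{proof}

\begin{cor}[Theorem~7.19 of~\cite{Ph2}]\label{C_Odp}
For every $p \in [1, \infty)$ and every integer $d \geq 2,$
the group $K_1 \big( \OP{d}{p} \big)$ is trivial,
and $k + (d - 1) \Z \mapsto k [1]$ is an isomorphism
from $\Z / (d - 1) \Z$ onto $K_0 \big( \OP{d}{p} \big).$
\end{cor}

\begin{proof}
Combine Example~\ref{E_Odp} and Theorem~\ref{T_Main}.
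\end{proof}

Theorem~\ref{T_Main} applies to other algebras as well.

\begin{exa}\label{E_DH}
Daws and Horv\'{a}th~\cite{DH} study the $l^1$~completion of~$L_2,$
and show that it is not isomorphic to $\OP{2}{p}$ for any~$p.$
It is the quotient of the $l^1$~algebra on the formal symbols
$s_{\alpha} t_{\beta}$
by the closed ideal generated by $1 - s_0 t_0 - s_1 t_1.$
Multiplying $s_{\alpha} t_{\beta}$ by $z^{| \alpha | - | \beta |}$
defines a continuous isometric action of $S^1$ on the $l^1$~algebra
which fixes this generator.
The quotient is therefore a gauge completion of~$L_2,$
and both of its K-groups vanish.
\end{exa}

\section{An open problem}\label{Sec_Q}

The gauge action is used in Proposition~\ref{P_Lin}
to produce a gap in the spectrum,
and we do not know whether the theorem holds without it.

\begin{qst}
Let $A$ be a unital Banach algebra
which contains $L_d$ as a dense unital subalgebra.
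Must $A$ satisfy the conclusion of Theorem~\ref{T_Main}?
\end{qst}

\end{document}
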